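\documentclass[10pt]{article}

\usepackage{amsfonts,a4wide,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Bcal}{{\mathcal B}}
\newcommand{\Ocal}{{\mathcal O}}
\newcommand{\Ucal}{{\mathcal U}}
\newcommand{\Xcal}{{\mathcal X}}
\newcommand{\Ycal}{{\mathcal Y}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Kb}{\overline{K}}

\title{The tubular Baker theorem through polynomial identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Fourn's tubular form of Baker's method bounds the height of integral points on the complement of sufficiently many ample divisors in a projective variety. We give a short proof of this theorem, in which one elementary lemma on rational functions without a common pole replaces both the local heights of closed subschemes and the effective Nullstellensatz. The set of places is never enlarged, so the class number also drops out of the bound.
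\end{abstract}

\section{Introduction}

To list the integral points of an affine variety, a finiteness statement such as Siegel's is not enough: one needs a computable bound for their height. The methods of Runge and of Baker are the two classical sources of such bounds. Baker's method was put in geometric form by Bilu \cite{Bilu} for curves and by Levin \cite{Levin14} in any dimension. Le Fourn \cite{LeFourn} then showed that the two methods can be run together, each on its own set of places. The purpose of this article is to prove his theorem more simply. We begin with some notation.

Fix a number field $K$. We let $L$ vary among its finite extensions, and write $d=[L:\Q]$, $M_L$ for the set of places of $L$ and $M_L^\infty$ for the archimedean ones. For a finite set of places $S\supset M_L^\infty$, we write $s=|S|$, $\Ocal_{L,S}$ for the ring of $S$-integers, $R_S$ for the $S$-regulator, and $P_S$ for the maximum of $1$ and the norms of the primes in $S$. We put $\log^*x=\max(1,\log x)$, with $\log^*0=1$. Divisors and closed subsets are defined over $K$, and integral points refer to a fixed proper model, as recalled in section \ref{sectools}.

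\begin{thm}
\label{thmmain}
Let $D_1,\dots,D_n$ be ample effective divisors on a smooth projective variety $X$ over $K$. Let $D$ be the union of their supports, $h_D$ a height attached to $D$, and $Y\subset X$ a closed subset. Let $m_\Bcal\geq1$ and $m_Y\geq0$ be integers such that any $m_\Bcal$ of the $D_i$ meet in a finite set, and any $m_Y+1$ of them meet only inside $Y$.

Let $T\subset X(\Kb)$ be the finite set of points lying on at least $m_\Bcal$ of the $D_i$. Suppose given, for each $P\in T$, a nonconstant $\phi_P\in K(X)$ with $\Supp\phi_P\subset D\setminus\{P\}$ and $\phi_P(P)=1$. Define the strict closed subset
\[
Z=\bigcup_{P\in T}\overline{\{Q\in (X\setminus\Supp\phi_P)(\Kb):\ \phi_P(Q)=1\}}.
\]

There is an effectively computable $C>0$ with the following property. Whenever $L$ and the finite sets of places $M_L^\infty\subset S'\subset S$ satisfy
\begin{equation}
\label{eqhyp}
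(m_\Bcal-1)|S'|+m_Y|S\setminus S'|<n,
\end{equation}
every $Q\in(X\setminus D)(\Ocal_{L,S})\cap(X\setminus Y)(\Ocal_{L,S'})$ outside $Z$ satisfies
\begin{equation}
\label{eqbound}
h_D(Q)\leq C\cdot C_1(d,s)\,P_{S'}R_S\log^*(P_{S'}R_S),\qquad C_1(d,s)=(44ds)^{4s+11}.
\end{equation}
\end{thm}

In dimension one, no exceptional set is needed.

\begin{cor}
\label{corcurves}
Let $\phi$ be a nonconstant function on a smooth projective curve $X$ over $K$, with $n$ distinct poles, all rational over $K$. Suppose that for each pole some nonconstant function in $K(X)$ has its divisor supported on the other poles. There is an effectively computable $C>0$ such that, if $|S\setminus M_L^\infty|<n$, every $Q\in X(L)$ with $\phi(Q)\in\Ocal_{L,S}$ satisfies
\[
h(\phi(Q))\leq C\cdot C_1(d,s)\,R_S\log^*R_S.
\]
\end{cor}

\begin{rem}
The statement and its proof relate to earlier work as follows.
\begin{itemize}
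\item For $S'=M_L^\infty$ we have $\Ocal_{L,S'}=\Ocal_L$ and $P_{S'}=1$. Theorem \ref{thmmain} is then (\cite{LeFourn}, Theorem 1.1), with $R_S$ in place of $h_LR_S$, where $h_L\geq1$ is the class number. Remark 1.3 of that article describes the variant with general $S'$, and suggests that $h_L$ should be removable in special cases. By \eqref{eqbound}, it always is.

\item The proofs in \cite{Levin14} and \cite{LeFourn} follow a point of large height through several steps: it is close to many $D_i$, hence to their intersection, hence to one $P\in T$, so that its image by $\phi_P$ is close to $1$. These steps rest on Silverman's local heights for closed subschemes \cite{Silverman}, made effective and uniform in the place by an effective Nullstellensatz (\cite{LeFourn}, Proposition 2.2). We use none of this theory. All our geometric estimates at a place come from applying the triangle inequality to identities in $K(X)$, which Lemma \ref{lempoles} produces in a few lines. We also avoid enlarging $S$ and comparing regulators.

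\item The only deep input is Theorem \ref{thmEG}, the same estimate for linear forms in logarithms as in \cite{LeFourn}. Otherwise we use textbook facts: the existence of valuation rings, the comparison of global heights, and Minkowski's second theorem.

\item The overall strategy, a count of divisors combined with Baker's inequality for $\phi_P(Q)$, belongs to Bilu, Levin and Le Fourn. We arrange the count as in Runge's method \cite{Levin08}, as Mello \cite{Mello} does on abelian varieties (using local heights). Deriving inequalities at all places from identities supplied by valuation theory is an idea of Weil \cite{Weil}. Adjoining one element to the $S$-units before applying the geometry of numbers, as in Proposition \ref{propBaker}, was done for Thue--Mahler equations by Pasten (\cite{Pasten}, Lemma 2.5), who traces the idea to Okazaki. Our contribution is to show that these last two devices suffice for the whole theorem.

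\item The constant $C$ is computed from equations for $X$, its model, the $D_i$ and $Y$, and from formulas for $h_D$ and the $\phi_P$. As in \cite{LeFourn}, no closed formula for it is claimed.
\end{itemize}
\end{rem}

Section \ref{sectools} contains the two tools, section \ref{secproof} the proof of Theorem \ref{thmmain}, and section \ref{seccurves} that of Corollary \ref{corcurves}.

\section{Preliminaries on rational functions and Baker's theory}
\label{sectools}

For $w\in M_L$, the absolute value $|\cdot|_w$ extends a standard one on $\Q$, and $n_w$ is the local degree over $\Q$. By the product formula, the height of $u\in L^*$ is
\[
h(u)=\frac1{2d}\sum_{w\in M_L}n_w\bigl|\log|u|_w\bigr|.
\]

Fix a proper model $\Xcal$ of $X$ over $\Ocal_K$. If $w$ is a finite place with valuation ring $\Ocal_w\subset L$, a point $Q\in X(L)$ extends to a morphism $\operatorname{Spec}\Ocal_w\to\Xcal$. We say that $Q$ \emph{avoids} a closed subset $Y$ at $w$ if the closed point is sent outside the closure $\Ycal$ of $Y$ in $\Xcal$. By definition, $(X\setminus Y)(\Ocal_{L,S})$ consists of the points avoiding $Y$ at every $w\notin S$.

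We write $f\ll g$ when $f\leq cg$ for a computable $c>0$ independent of $L$, $S$, $S'$ and $Q$. If $h_A\geq 0$ is a height attached to an ample divisor $A$, and $E$ is any divisor, then
\begin{equation}
\label{eqheights}
h_E(Q)\ll1+h_A(Q)\quad\text{and}\quad h(\phi_P(Q))\ll1+h_A(Q)\qquad(Q\in(X\setminus D)(\Kb),\ P\in T).
\end{equation}
The first inequality is the standard consequence of $NA-E$ being base point free for large $N$ (see \cite{HS}, section B.3, also for effectivity). For the second, apply the first to a large multiple $E$ of $\sum D_i$: the functions $1$ and $\phi_P$ can be taken among the coordinates of the embedding defined by $E$.

\subsection{Functions without a common pole}

For a finite set $F\subset K(X)$ of functions regular at $Q\in X(L)$, and $w\in M_L$, put
\[
\lambda_w(F,Q)=\log\max\bigl(\{1\}\cup\{|f(Q)|_w:f\in F\}\bigr).
\]

\begin{lem}
\label{lempoles}
Let $F_1,\dots,F_m$ and $G$ be finite subsets of $K(X)$. Assume that every valuation ring of $K(X)$ containing $K[G]$ contains one of the sets $F_i$. Then one can compute positive integers $a$ and $k$ such that
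\[
\min_i\lambda_w(F_i,Q)\leq k\,\lambda_w(G,Q)+\bigl|\log|a|_w\bigr|
\]
for every $L$, every $w\in M_L$ and every $Q\in X(L)$ at which all these functions are regular.
\end{lem}

\begin{proof}
Pick a nonzero $f_i\in F_i$ for each $i$. The $1/f_i$ generate the unit ideal of the ring $K[G,1/f_1,\dots,1/f_m]$. Otherwise they would lie in a prime ideal, hence in the maximal ideal of a valuation ring of $K(X)$ containing this ring (\cite{Matsumura}, Theorem 10.2), and that valuation ring would contain no $f_i$. So there is an identity
\begin{equation}
\label{eqidentity}
1=\sum_jc_j\mu_j\nu_j,
\end{equation}
where $c_j\in K$, $\mu_j$ is a monomial in the elements of $G$, and $\nu_j$ is a monomial of positive degree in the $1/f_i$. Since it exists, it can be found by linear algebra over $K$, trying larger and larger degrees.

Fix such an identity for each of the finitely many tuples $(f_1,\dots,f_m)$. Choose $k$ and $a$ so that, in all of them, $\deg\mu_j\leq k$, $ac_j\in\Ocal_K$, and $\sum_j|c_j|_v\leq a$ at each archimedean place $v$ of $K$.

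Now let $t=\min_i\lambda_w(F_i,Q)$, which we may assume positive, and pick $f_i\in F_i$ with $|f_i(Q)|_w\geq e^t$. The $\nu_j$ are then regular at $Q$, with $|\nu_j(Q)|_w\leq e^{-t}$. Evaluating \eqref{eqidentity} at $Q$ gives
\[
1\leq\max(|a|_w,|a|_w^{-1})\,e^{k\lambda_w(G,Q)-t}.\qedhere
\]
\end{proof}

The conclusion persists if $k$ is increased or $a$ is replaced by a multiple, so one pair $(a,k)$ serves for finitely many applications.

To check the hypothesis, recall that a valuation ring $V\supset K$ of $K(X)$ dominates the local ring of a unique point of the scheme $X$, its \emph{centre}, because $X$ is proper. Thus $V$ contains every function regular at its centre. If $V$ contains the coordinate ring of a nonempty affine open set $U$, it dominates a localisation of that ring, so its centre lies in $U$.

\subsection{\texorpdfstring{Baker's inequality for almost $S$-units}{Baker's inequality for almost S-units}}

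Let $N(w)$ be the norm of the prime $w$ if $w$ is finite, and $2$ otherwise. We quote the estimates of Matveev and Yu in the form given by Evertse and Gy\H{o}ry.

\begin{thm}[\cite{EG}, Theorem 4.2.1]
\label{thmEG}
Let $\xi_1,\dots,\xi_r\in L^*$ be of infinite order, and let $u\neq1$ belong to the group generated by them and the roots of unity of $L$. For every $w\in M_L$,
\[
-n_w\log|u-1|_w\leq(44d)^{4r+8}\,N(w)\,h(\xi_1)\cdots h(\xi_r)\,\log^*h(u).
\]
\end{thm}

The $\xi_i$ need not be independent. We have rounded up the factor multiplying $h(\xi_1)\cdots h(\xi_r)$, which in \cite{EG} is at most
\[
24(r+1)\log^*(dr)(\log^*d)^2(16ed)^{3r+5}\,\frac{N(w)}{\log N(w)}\log^*\bigl(N(w)h(u)\bigr).
\]
We also allow $r=0$, where $u$ is a root of unity and the left-hand side is at most $d\,h(u-1)\leq d\log2$.

\begin{prop}
\label{propBaker}
Put $\kappa=(44ds)^{4s+8}$. Let $u\in L\setminus\{0,1\}$ and $b\geq1$ satisfy $\frac1d\sum_{v\notin S}n_v\bigl|\log|u|_v\bigr|\leq b$. For every $w\in M_L$,
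\[
-n_w\log|u-1|_w\leq\kappa\,b\,N(w)\,R_S\log^*h(u).
\]
\end{prop}

\begin{proof}
Fix $v_0\in S$ and define a homomorphism $\ell:\Ocal_{L,S}^*\times\Z\to\R^s$ by
\[
\ell(\varepsilon,j)=\Bigl(\bigl(\tfrac{n_v}{d}\log|\varepsilon u^j|_v\bigr)_{v\in S\setminus\{v_0\}},\ jb\Bigr).
\]
By the $S$-unit theorem, its kernel consists of the pairs $(\zeta,0)$ with $\zeta$ a root of unity, and its image is a lattice of covolume $d^{1-s}bR_S\leq bR_S$. In the sum defining $h(\varepsilon u^j)$, the term at $v_0$ is at most the sum of the others, by the product formula. Hence
\[
h(\varepsilon u^j)\leq\frac1d\sum_{v\neq v_0}n_v\bigl|\log|\varepsilon u^j|_v\bigr|\leq\|\ell(\varepsilon,j)\|_1.
\]

By Minkowski's second theorem, the product of the successive minima of a lattice in $\R^s$ for $\|\cdot\|_1$ is at most $s!$ times its covolume. Moreover, the lattice has a basis whose $i$-th vector has norm at most $i$ times the $i$-th minimum (\cite{Cassels}, Chapter VIII, Theorem V and Chapter V, Lemma 8). So our lattice has a basis $\ell_i=\ell(\varepsilon_i,j_i)$ with
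\[
\|\ell_1\|_1\cdots\|\ell_s\|_1\leq(s!)^2\,bR_S.
\]
Writing $\ell(1,1)$ in this basis expresses $u$ as a root of unity times a product of powers of the $\xi_i=\varepsilon_iu^{j_i}$. If $\xi_i$ is itself a root of unity, then $\ell_i=(0,j_ib)$ with $j_i\neq0$, so $\|\ell_i\|_1\geq1$. The heights of the remaining $\xi_i$ therefore have product at most $(s!)^2bR_S$, and we apply Theorem \ref{thmEG} to them.
\end{proof}

Taking $u=1/2$, $b=1$ and $w$ archimedean, we get in passing
\begin{equation}
\label{eqreg}
\kappa R_S\geq\tfrac12\log2>\tfrac13.
\end{equation}

\section{Proof of the main theorem}
\label{secproof}

For each $i$, choose a very ample multiple of $D_i$, and a basis $F_i\subset K(X)$ of its Riemann--Roch space with $1\in F_i$. These functions are regular outside $D_i$. They define a projective embedding, whose height is
\[
h_i(Q)=\frac1d\sum_{w\in M_L}n_w\lambda_w(F_i,Q)\qquad(Q\in(X\setminus D)(L)).
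\]
Put $G=\{1/(\phi_P-1):P\in T\}$. The $\phi_P^{\pm1}$ are regular outside $D$, and the elements of $G$ are regular outside $D\cup Z$.

\medskip\noindent\textbf{Estimates at one place.}
We claim that there are computable integers $a\geq2$ and $k\geq1$ such that the following holds for all $L$, all $Q\in X(L)$ outside $D\cup Z$ and all $w\in M_L$, where $\gamma_w=\bigl|\log|a|_w\bigr|$.
\begin{itemize}
\item[$(a)$] We have $\lambda_w(F_i,Q)\leq k\lambda_w(G,Q)+\gamma_w$ for all but at most $m_\Bcal-1$ indices $i$.
\item[$(b)$] If $w$ is finite and $Q$ avoids $Y$ at $w$, then $\lambda_w(F_i,Q)\leq\gamma_w$ for all but at most $m_Y$ indices $i$.
\item[$(c)$] If $w$ is finite and $Q$ avoids $D$ at $w$, then $\lambda_w(F_i,Q)\leq\gamma_w$ for all $i$, and $\bigl|\log|\phi_P(Q)|_w\bigr|\leq\gamma_w$ for all $P\in T$.
\end{itemize}

For $(a)$, a valuation ring containing $K[G]$ is not centred at the closed point underlying some $P\in T$, since $\phi_P-1$ would then be in its maximal ideal while being invertible. Its centre thus lies on fewer than $m_\Bcal$ of the $D_i$, so it contains one of any $m_\Bcal$ sets $F_i$. By Lemma \ref{lempoles}, one of any $m_\Bcal$ indices satisfies the inequality.

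For $(b)$, cover $\Xcal\setminus\Ycal$ by finitely many affine open sets $\Ucal$. For each one whose generic fibre $\Ucal_K$ is nonempty, let $G_\Ucal\subset K(X)$ be the image of a finite set of generators of the $\Ocal_K$-algebra $\Ocal(\Ucal)$. A valuation ring containing $K[G_\Ucal]$ is centred in $\Ucal_K\subset X\setminus Y$, so it contains one of any $m_Y+1$ sets $F_i$. If $Q$ avoids $Y$ at $w$, the morphism $\operatorname{Spec}\Ocal_w\to\Xcal$ factors through one of these $\Ucal$, because $\Ocal_w$ is local. The elements of $G_\Ucal$ are then regular at $Q$ with values in $\Ocal_w$, so $\lambda_w(G_\Ucal,Q)=0$, and Lemma \ref{lempoles} gives $(b)$.

For $(c)$, argue as for $(b)$ with $D$ in place of $Y$, applying Lemma \ref{lempoles} with $m=1$ to the set $F_1\cup\dots\cup F_n\cup\{\phi_P^{\pm1}:P\in T\}$, whose elements are regular outside $D$.

\medskip\noindent\textbf{Summing over all places.}
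Let $L$, $S$, $S'$ and $Q$ be as in the theorem. At each $w\in S'$, discard the indices that are exceptions in $(a)$. At each $w\in S\setminus S'$, discard those that are exceptions in $(b)$. By \eqref{eqhyp}, some index $i$ is never discarded. We add up its inequalities, using $(c)$ outside $S$. As $\frac1d\sum_wn_w\gamma_w=2\log a$, this gives
\begin{equation}
\label{eqsum}
h_i(Q)\leq2\log a+\frac kd\sum_{w\in S'}n_w\lambda_w(G,Q).
\end{equation}

Put $H=1+h_i(Q)$. By $(c)$, Proposition \ref{propBaker} applies to each $u=\phi_P(Q)$ with $b=2\log a$, and $h(u)\ll H$ by \eqref{eqheights}. Therefore
\[
n_w\lambda_w(G,Q)\ll\kappa P_{S'}R_S\log^*H\qquad(w\in S').
\]
Let $B=(44ds)^{4s+9}P_{S'}R_S$, which exceeds $e$ by \eqref{eqreg}. Then \eqref{eqsum} yields $H\leq cB\log^*H$ for a computable constant $c\geq1$. Since $\log^*H\leq\sqrt H$, we get first $H\leq(cB)^2$, and then $H\leq2cB\log(cB)$. By \eqref{eqheights} again,
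\[
h_D(Q)\ll H\ll B\log B\leq(44ds)^{4s+11}P_{S'}R_S\log^*(P_{S'}R_S),
\]
where the last step uses $(4s+9)\log(44ds)+1\leq(44ds)^2$. This proves Theorem \ref{thmmain}. \qed

\section{Application to curves}
\label{seccurves}

\begin{proof}[Proof of Corollary \ref{corcurves}]
Take for $D_1,\dots,D_n$ the poles of $\phi$, with $Y=\emptyset$, $m_\Bcal=m_Y=1$ and $S'=M_L^\infty$. Then $T$ is the set of poles, the given functions can be rescaled so that $\phi_P(P)=1$, and \eqref{eqhyp} reads $|S\setminus M_L^\infty|<n$.

Take for $\Xcal$ the normalisation of $\mathbb P^1_{\Ocal_K}$ in the extension $K(X)/K(\phi)$. The closure of $D$ lies above the section at infinity, so $\phi(Q)\in\Ocal_{L,S}$ implies $Q\in(X\setminus D)(\Ocal_{L,S})$. Since $D$ is ample, we may choose $h_D\geq0$, and \eqref{eqheights} with $E=\phi^*(\infty)$ gives $h(\phi(Q))\ll1+h_D(Q)$. As $C_1(d,s)R_S\geq1$ by \eqref{eqreg}, Theorem \ref{thmmain} gives the required bound outside $Z$. Finally, $Z$ is a computable finite set, and we increase $C$ to cover its points.
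\end{proof}

\end{document}
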